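\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Osc}{\mathbf{Osc}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Finiteness of higher order Gauss maps]{An elementary proof of the finiteness of higher order Gauss maps}
\author{Claude}
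\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Di Rocco, Jabbusch and Lundman: among the $k$-jet spanned line bundles on smooth complete varieties, $k\geq 1$, only $\sO_{\PP^n}(k)$ has a Gauss map of order $k$ that is not finite. The proof multiplies sections and compares their orders of vanishing. It needs no Mori theory, no vanishing theorem and no earlier characterization of projective space, and it is valid in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq\PP^N$ be a smooth projective variety of dimension $n$. The embedded tangent spaces of $X$ define its Gauss map $\gamma:X\to\Gr(n,N)$. By a theorem of Zak, this map is finite whenever $X$ is not a linear space, \cite[I.2.8]{Zak93}.

Replacing tangent spaces by osculating spaces of order $k$ gives the {\bf Gauss map of order $k$}, denoted by $\gamma^k$, see Definition \ref{def:gauss}. These maps appear in \cite{Pohl}, and their general fibers are described through higher fundamental forms in \cite{DI15}. If every osculating space of order $k$ has the largest possible dimension, the embedding is called $k$-jet spanned and $\gamma^k$ is a morphism. Di Rocco, Jabbusch and Lundman extended Zak's theorem to this setting, over $\CC$, in \cite[Theorems 1.1 and 3.6]{DJL}. The purpose of this note is to give an elementary proof of their result. Theorem \ref{finite} establishes it in the following form, over any algebraically closed field.

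\begin{theorem}\label{main}
Let $L$ be a line bundle on a smooth complete variety $X$ of dimension $n$, and let $V\subseteq H^0(X,L)$ be $k$-jet spanned, with $k\geq1$. Then $\gamma^s$ is finite for every $s\leq k$, except when $s=k$ and $V$ defines the $k$-th Veronese embedding of $X\cong\PP^n$.
\end{theorem}

The proof in \cite{DJL} starts from the observation that $\gamma^k$ pulls the Pl\"ucker bundle back to a positive multiple of $kK_X+(n+1)L$. When this class is not ample, the authors use the nef-value morphism and the cone theorem to find an extremal rational curve of anticanonical degree $n+1$. A structure theorem for extremal rays of this length shows that $X$ is Fano of Picard number one. The $k$-jet bundle of $L$ is then trivial, and the classification of trivial jet bundles by Di Rocco and Sommese, \cite{DRS01}, finishes the proof.

We keep the initial observation, which is reproved as Lemma \ref{numerical}, and replace the rest by two direct arguments. The condition $(kK_X+(n+1)L)\cdot C=0$ for a curve $C$ to be contracted is unchanged when $(k,L)$ is replaced by $(ak,aL)$. One product of sections then shows that no nonzero section of $aL$ vanishes to order greater than $ak$ at any point (Lemma \ref{bound}). Hence a section of order exactly $ak$ is determined by its leading form. This allows us to extract $k$-th roots of sections of $L$, and these roots are homogeneous coordinates on $X$ (Lemma \ref{roots}).

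Some ingredients have well known antecedents. That products of sections generate higher jets is standard, see \cite{BeSo}, and the study of the jets of all multiples of $L$ at once is familiar from Demailly's work on Seshadri constants, \cite{Dem92}. Projective space is characterized by such constants in \cite{BaSz09} and \cite{LZ}. In particular Liu and Zhuang, \cite{LZ}, recognize $\PP^n$ by reconstructing the projection from a point, by means of the basepoint-free theorem and Kawamata--Viehweg vanishing. The sections of maximal order in Lemma \ref{roots} describe the same projection. Concluding with $n+1$ sections of a root of a line bundle is in the spirit of \cite{KO73}. None of the results of these papers is assumed below.

\subsection*{Conventions}
The ground field $\kk$ is algebraically closed, of arbitrary characteristic. The variety $X$ is irreducible, smooth and complete, of dimension $n\geq 1$. Points are closed points, and curves in $X$ are closed and irreducible. We write $aL$ for $L^{\otimes a}$ and $\sim$ for linear equivalence.

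\section{Definitions and background}

\subsection{Jets and leading forms.}
Let $M$ be a line bundle on $X$ and let $x\in X$. After choosing local parameters $t_1,\ldots,t_n$ at $x$ and a local generator of $M$, we can expand a nonzero section $\sigma$ of $M$ as a power series in the $t_i$. The lowest nonzero homogeneous part of this series is the \emph{leading form} of $\sigma$ at $x$. Its degree is the \emph{order} $\ord_x(\sigma)$, which is also the multiplicity at $x$ of the divisor of $\sigma$. We set $\ord_x(0)=\infty$. Multiples of $M$ are trivialized by powers of the chosen generator, so that in a product of sections the leading forms multiply and the orders add.

We denote by $J_m(M)$ the $m$-jet bundle, or bundle of principal parts, of $M$, see \cite[\S16]{EGA}. It has rank $\binom{n+m}{n}$ and a filtration with quotients $\Sym^i(\Omega^1_X)\otimes M$, for $0\leq i\leq m$. It comes with a bundle map $H^0(X,M)\otimes\sO_X\to J_m(M)$, whose fiber at $x$,
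\[
j_{m,x}:H^0(X,M)\longrightarrow J_m(M)_x=M\otimes\sO_X/\mathfrak m_x^{m+1},
\]
truncates power series after degree $m$. The kernel of $j_{m,x}$ thus consists of the sections of order greater than $m$ at $x$.

\begin{remark}\label{triangular}
If $j_{m,x}$ is onto, then every nonzero form of degree at most $m$ is the leading form of a section. Conversely, suppose that for each monomial of degree at most $m$ in $t_1,\ldots,t_n$ we are given a section with that leading form. Then $j_{m,x}$ maps these sections to a basis of $J_m(M)_x$, because the matrix of their truncations is unitriangular when the monomials are ordered by degree.
\end{remark}

\subsection{Osculating spaces.}
Let $L$ be a line bundle on $X$ and let $V\subseteq H^0(X,L)$ be a subspace of dimension $N+1$. We regard the elements of $V$ as the linear forms on $\PP(V)=\PP^N$.

\begin{definition}\label{def:kjet}
The linear subspace $\Osc^k_x\subseteq\PP(V)$ cut out by $V\cap\ker j_{k,x}$ is the {\bf $k$-th osculating space} at $x$. We say that $V$ is {\bf $k$-jet spanned} if $j_{k,x}(V)=J_k(L)_x$ for all $x\in X$, and that $L$ is $k$-jet spanned if $H^0(X,L)$ is.
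\end{definition}

If $V$ is $k$-jet spanned then so is $L$, and both are $s$-jet spanned for $s\leq k$. We need two more standard facts.

\begin{lemma}\label{multiples}
Let $L$ be $k$-jet spanned, with $k\geq1$. Then
\begin{enumerate}
\item $L$ is ample;
\item $aL$ is $ak$-jet spanned for every $a\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L$ is $1$-jet spanned, $|L|$ defines a morphism whose differential is everywhere injective. This morphism is proper with finite fibers, hence finite, which gives (1). A monomial of degree at most $ak$ is a product of $a$ monomials of degree at most $k$, so (2) follows from Remark \ref{triangular}.
\end{proof}

\section{Higher order Gauss maps}

From now on $V\subseteq H^0(X,L)$ is $k$-jet spanned, with $k\geq1$.

\begin{definition}\label{def:gauss}
The {\bf Gauss map of order $k$} of $V$ is the morphism
\[
\gamma^k:X\to\Gr\left(\tbinom{n+k}{n}-1,N\right),\qquad x\mapsto\Osc^k_x,
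\]
defined by the surjection $V\otimes\sO_X\to J_k(L)$.
\end{definition}

Thus $\gamma^k(x)=\gamma^k(y)$ means that the sections in $V$ of order greater than $k$ at $x$ are exactly those of order greater than $k$ at $y$.

\begin{example}
For $(X,L)=(\PP^n,\sO_{\PP^n}(k))$ and $V=H^0(X,L)$, each $j_{k,x}$ is bijective. The Grassmannian is then a point, so the exception in Theorem \ref{main} does occur.
\end{example}

The next lemma is the step we share with \cite[Section 3]{DJL}.

\begin{lemma}\label{numerical}
The map $\gamma^k$ is constant on a curve $C\subseteq X$ if and only if
\[
(kK_X+(n+1)L)\cdot C=0.
\]
\end{lemma}

\begin{proof}
The Pl\"ucker bundle is ample and pulls back to $\det J_k(L)$. So $\gamma^k$ is constant on $C$ if and only if $\det J_k(L)\cdot C=0$. By its filtration, $J_k(L)$ has the same determinant as $\Sym^k(\sO_X\oplus\Omega_X^1)\otimes L$. Put $r=\binom{n+k}{n}$. In the product of all $r$ monomials of degree $k$ in $n+1$ variables, each variable has exponent $rk/(n+1)$, by symmetry. The splitting principle therefore gives
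\[
\det J_k(L)\cdot C=\frac{rk}{n+1}\,K_X\cdot C+r\,L\cdot C.\qedhere
\]
\end{proof}

The theorem rests on the two lemmas below. The first turns one contracted curve into a bound on orders of vanishing over all of $X$. The second recognizes projective space from this bound.

\begin{lemma}\label{bound}
Assume that $\gamma^k$ is constant on a curve $C$. Then
\[
j_{ak,x}:H^0(X,aL)\to J_{ak}(aL)_x
\]
is bijective for all $a\geq1$ and all $x\in X$.
\end{lemma}

\begin{proof}
Lemma \ref{numerical} gives $(bkK_X+(n+1)bL)\cdot C=0$ for every $b\geq1$. Since $bL$ is $bk$-jet spanned, the same lemma shows that the Gauss map of order $bk$ of $H^0(X,bL)$ is constant on $C$. In other words, for every $b\geq 1$,
\begin{equation}\label{spread}
\text{a section of $bL$ of order $>bk$ at one point of $C$ has order $>bk$ at every point of $C$.}
\end{equation}

Suppose that a nonzero section $\sigma$ of $aL$ has order greater than $ak$ at some point of $C$. Let $b$ be the smallest order of $\sigma$ at a point of $C$, attained at $x\in C$. By \eqref{spread} for $aL$ we have $b>ak$. Choose $\tau\in H^0(X,L)$ with $\tau(x)\neq0$. As $L$ is ample, $\tau$ vanishes at some point $y\in C$. The section
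\[
\sigma^k\,\tau^{\,b-ak}\in H^0(X,bL)
\]
has order exactly $bk$ at $x$, and order at least $bk+(b-ak)>bk$ at $y$. This contradicts \eqref{spread}.

Hence $j_{ak,x}$ is injective for $x\in C$, and so $\dim H^0(X,aL)\leq\binom{n+ak}{n}$. At every $x\in X$ the map $j_{ak,x}$ is onto a space of dimension $\binom{n+ak}{n}$, by Lemma \ref{multiples}. It is therefore bijective.
\end{proof}

\begin{lemma}\label{roots}
Assume that $j_{ak,x}:H^0(X,aL)\to J_{ak}(aL)_x$ is bijective for all $a\geq1$ and all $x\in X$. Then $(X,L)\cong(\PP^n,\sO_{\PP^n}(k))$.
\end{lemma}

\begin{proof}
If $X$ is a curve of genus $g$, Riemann--Roch gives $ak+1=a\deg L+1-g$ for large $a$, so $g=0$ and $\deg L=k$. Let now $n\geq2$. By assumption, at every point of $X$:
\begin{itemize}
\item[(A)] each divisor in $|L|$ has multiplicity at most $k$;
\item[(B)] each nonzero form of degree $ak$ is the leading form of exactly one section of $aL$.
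\end{itemize}
For a point $x$ and a nonzero linear form $\ell$, let $D_{x,\ell}\in|L|$ be the divisor of the section with leading form $\ell^k$ at $x$.

\smallskip
\noindent\emph{Claim. If $\ell,\ell'$ are linearly independent, then $D_{x,\ell}=kH$ and $D_{x,\ell'}=kH'$, where $H\sim H'$ are nonzero effective divisors without common components.}
\smallskip

Let $\sigma,\sigma',\rho$ be the sections of $L$ with leading forms $\ell^k$, $(\ell')^k$, $\ell^{k-1}\ell'$ at $x$. The sections $\rho^k$ and $\sigma^{k-1}\sigma'$ of $kL$ have the same leading form, of degree $k^2$, so they are equal by (B). That is,
\[
\sigma'/\sigma=(\rho/\sigma)^k.
\]
Let $H'$ and $H$ be the divisors of zeros and of poles of the nonconstant rational function $\rho/\sigma$. They are nonzero, linearly equivalent and without common components, and $D_{x,\ell'}-D_{x,\ell}=kH'-kH$. It follows that
\[
D_{x,\ell}=kH+F,\qquad D_{x,\ell'}=kH'+F,\qquad\text{with } F\geq0.
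\]
Suppose that $F$ contains a point $p$. Some member $H''$ of the pencil spanned by $H$ and $H'$ passes through $p$. Then $kH''+F\in|L|$ has multiplicity at least $k+1$ at $p$, contrary to (A). So $F=0$ and the Claim is proved.

Fix one such pair $H,H'$, identify $L$ with $\sO_X(kH)$, and pick a point $y$ on $H$ but not on $H'$. By (A), $H$ has multiplicity one at $y$. We may thus choose local parameters $t_1,\ldots,t_n$ at $y$ such that $t_1$ is a local equation of $H$. Then $D_{y,t_1}=kH$ by (B). Applying the Claim at $y$ to the pairs $t_1,t_i$, we get $D_{y,t_i}=kH_i$ with $H_i$ effective and $H_i\sim H$, for $2\leq i\leq n$. Let $z_0,z_1,\ldots,z_n$ be sections of $\sO_X(H)$ with divisors $H',H,H_2,\ldots,H_n$. After rescaling, their leading forms at $y$ are $1,t_1,\ldots,t_n$.

Take $a$ such that $aL$ is very ample. The leading forms at $y$ of the monomials of degree $ak$ in $z_0,\ldots,z_n$ are precisely the monomials of degree at most $ak$ in $t_1,\ldots,t_n$. By Remark \ref{triangular} and the bijectivity of $j_{ak,y}$, the monomials of degree $ak$ in the $z_i$ form a basis of $H^0(X,aL)$. Consequently the $z_i$ have no common zero, and the embedding given by $|aL|$ is the composition of
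\[
f=(z_0:\cdots:z_n):X\to\PP^n
\]
with the Veronese embedding of order $ak$. So $f$ is a closed embedding. As $\dim X=n$ it is an isomorphism, and $L\cong f^*\sO_{\PP^n}(k)$.
\end{proof}

\begin{theorem}\label{finite}
Let $V\subseteq H^0(X,L)$ be $k$-jet spanned, with $k\geq1$. If $\gamma^k$ is not finite, then $(X,L)\cong(\PP^n,\sO_{\PP^n}(k))$ and $V=H^0(X,L)$. The maps $\gamma^s$ with $s<k$ are always finite.
\end{theorem}

\begin{proof}
The morphism $\gamma^k$ is proper, so if it is not finite then it is constant on a curve. Lemmas \ref{bound} and \ref{roots} give $(X,L)\cong(\PP^n,\sO_{\PP^n}(k))$, and $V=H^0(X,L)$ because $\dim V\geq\binom{n+k}{n}$.

If $\gamma^s$ were not finite for some $1\leq s<k$, the same argument with $s$ in place of $k$ would give $\dim V=\binom{n+s}{n}<\binom{n+k}{n}$, which is impossible. Finally $\gamma^0$ is the morphism $X\to\PP(V)$, which is finite because $L$ is ample.
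\end{proof}

\begin{remark}
For a smooth nondegenerate variety $X\subseteq\PP^N$ and $k=1$, Lemma \ref{roots} is not needed. If the Gauss map contracts a curve, then Lemma \ref{bound} with $a=1$ already gives $N=n$. This is Zak's finiteness theorem.
\end{remark}

\begin{remark}
The pullback of an ample line bundle by a finite morphism is ample. Theorem \ref{finite} thus also recovers, in every characteristic, the statement through which the theorem is proved in \cite{DJL}: if $L$ is $k$-jet spanned and $(X,L)\not\cong(\PP^n,\sO_{\PP^n}(k))$, then $\det J_k(L)$, and hence $kK_X+(n+1)L$, is ample.
\end{remark}

\end{document}
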